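\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tY}{\widetilde{Y}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}

\title{On Rigidity of Roe Algebras without Metrizability or Bounded Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that two locally finite coarse spaces are coarsely equivalent if and only if their Roe algebras are isomorphic, and if and only if these algebras are Morita equivalent. The spaces need not be metrizable, countable, or of bounded geometry.

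For uniform Roe algebras the corresponding rigidity statement is false: we construct two inequivalent locally finite spaces with the same uniform Roe algebra. However, the Morita class of the uniform Roe algebra of an arbitrary coarse space determines the `bounded geometry part' of the space. In particular, it is a complete invariant for bounded geometry coarse spaces. We also show that arbitrary metric spaces with isomorphic uniform Roe algebras are bijectively coarsely equivalent.
\end{abstract}

\section{Introduction}

How much of a space can be read off from its Roe algebras? \v{S}pakula and Willett \cite{SW} proved that, among bounded geometry metric spaces with property A, the coarse equivalence type is determined both by the Roe algebra and by the Morita class of the uniform Roe algebra. We study what happens when property A, bounded geometry and the metric are all given up. Our setting is that of coarse spaces \cite{Roe}.

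\begin{definition}
A \emph{coarse space} is a non-empty set $X$ with a family of subsets of $X\times X$, called \emph{entourages}, that contains the diagonal and is closed under subsets, finite unions, inverses and composition. The entourages of a metric space are the sets on which the metric is bounded.

Maps $a,b:I\to X$ are \emph{close} if $\{(a(i),b(i))\mid i\in I\}$ is an entourage. A map $f:X\to Y$ is \emph{controlled} if $f\times f$ takes entourages to entourages. It is a \emph{coarse equivalence} if, in addition, there is a controlled $g:Y\to X$ with $gf$ and $fg$ close to the identities.
\end{definition}

For $E\subseteq X\times X$ and $S\subseteq X$, put $E[S]=\{x\mid (x,s)\in E\text{ for some }s\in S\}$ and $E[x]=E[\{x\}]$. We say that $E$ has \emph{bounded degree} if $\sup_x(|E[x]|+|E^{-1}[x]|)<\infty$.

\begin{definition}
A coarse space $X$ is \emph{locally finite} if $E[x]$ is finite for every entourage $E$ and every $x$. It has \emph{bounded geometry} if every entourage has bounded degree. For any $X$, the entourages of bounded degree form a bounded geometry coarse structure on the same set. We call the resulting space the \emph{core} of $X$.
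\end{definition}

\subsection*{Uniform Roe algebras}

\begin{definition}
A bounded operator $T$ on $l^2(X)$ is \emph{controlled} if its support $\{(x,y)\mid T_{xy}\neq0\}$ is an entourage. The \emph{uniform Roe algebra} $C^*_u(X)$ is the norm closure of the controlled operators.
\end{definition}

Baudier, Braga, Farah, Khukhro, Vignati and Willett \cite{BBFKVW} removed property A from the theorem of \cite{SW} on Morita equivalence. Mart\'inez and Vigolo \cite{MV2} then removed bounded geometry, still for metric spaces. The study of non-metrizable bounded geometry spaces began with Braga and Farah \cite{BF}. For these, Braga, Farah and Vignati \cite{BFV} proved Morita rigidity when all ghost projections are compact, and Zhang \cite{Z} recently proved rigidity for isomorphisms with no such assumption. Our first result has no hypothesis on the spaces.

\begin{theorem}\label{uniform}
Let $X$ and $Y$ be coarse spaces.
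\begin{enumerate}
\item If $C^*_u(X)$ and $C^*_u(Y)$ are Morita equivalent, then the cores of $X$ and $Y$ are coarsely equivalent.
\item Suppose that $Y$ has bounded geometry. Then $C^*_u(X)$ and $C^*_u(Y)$ are Morita equivalent if and only if $X$ has bounded geometry and is coarsely equivalent to $Y$.
\end{enumerate}
\end{theorem}

From an isomorphism one hopes to get a bijection. For bounded geometry metric spaces this was achieved by White and Willett \cite{WW} under property A, and by Vignati \cite{V} in general; Vignati also describes all the isomorphisms. Zhang's theorem \cite{Z} gives a bijective coarse equivalence whenever both spaces have bounded geometry. The next result contains these statements. Its main new case is that of arbitrary metric spaces. We write $u_h$ for the unitary induced by a bijection $h$.

\begin{theorem}\label{bijective}
Let $X$ and $Y$ be coarse spaces. Suppose that both are metric spaces, or that at least one has bounded geometry. Then every $*$-isomorphism $C^*_u(X)\to C^*_u(Y)$ has the form $\mathrm{Ad}(vu_h)$, where $h:X\to Y$ is a bijective coarse equivalence and $v\in C^*_u(Y)$ is a unitary.
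\end{theorem}

One cannot replace `both are metric spaces' by `one is a metric space', and one cannot omit the cores from Theorem \ref{uniform}, even for locally finite spaces.

\begin{theorem}\label{example}
There are a locally finite metric space $X$ and a locally finite coarse space $X'$ on the same countable set such that $C^*_u(X)=C^*_u(X')$, but $X$ and $X'$ are not coarsely equivalent.
\end{theorem}

\subsection*{Roe algebras}

The algebra used in index theory is the \emph{Roe algebra} $C^*(X)$, in which matrix entries are compact operators (see Section \ref{defsec}). Its natural setting is that of locally finite spaces. These arise by discretising the proper coarse spaces of \cite{Roe}, for example continuously controlled ones, and need be neither metrizable nor of bounded geometry.

Mart\'inez and Vigolo proved that $C^*(X)$ determines $X$ among bounded geometry metric spaces \cite{MV1}. They then extended this to stable isomorphisms and to all locally finite spaces with countably generated coarse structure, that is, to extended metrics \cite{MV2}; see also Krutoy's categorical version \cite{Kr}. In the introduction to \cite{MV2} they leave open how far countable generation is necessary, and point to an example showing that rigidity fails if it and local finiteness are both dropped. Our main theorem says that local finiteness alone is enough.

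\begin{theorem}\label{main}
For locally finite coarse spaces $X$ and $Y$, the following are equivalent:
\begin{enumerate}
\item $X$ and $Y$ are coarsely equivalent;
\item $C^*(X)$ and $C^*(Y)$ are $*$-isomorphic;
\item $C^*(X)$ and $C^*(Y)$ are Morita equivalent.
\end{enumerate}
\end{theorem}

\begin{remarks}
\begin{itemize}
\item Roe algebras of infinite spaces are not $\sigma$-unital, so condition 3 is a priori weaker than stable isomorphism.
\item The spaces in Theorem \ref{example} are distinguished by their Roe algebras, although their uniform Roe algebras are equal.
\item Proofs in the metric case find one entourage that approximately controls an infinite family of operators. They do so by diagonalisation \cite{SW} or Baire category \cite{BF}, both of which use countable generation. We show instead that \emph{finitely many} diagonal unitaries can stand in for all of them, at every point of the space at once (Lemma \ref{sampling}).
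\item We do not know whether isomorphic uniform Roe algebras of completely arbitrary coarse spaces force the cores to be \emph{bijectively} coarsely equivalent.
\end{itemize}
\end{remarks}

\subsection*{Outline of the paper}

Section \ref{defsec} puts the two kinds of algebra in one framework. Section \ref{apsec} realises Morita equivalences by operators and proves the sampling lemma just mentioned. Theorems \ref{main} and \ref{uniform} are proved together in Section \ref{morsec}, Theorem \ref{bijective} in Section \ref{bijsec}, and Theorem \ref{example} in Section \ref{exsec}. Appendix \ref{cat} shows that isomorphisms of Roe algebras, modulo inner automorphisms, correspond exactly to coarse equivalences modulo closeness.

\section{Definitions and notation}\label{defsec}

Hilbert spaces need not be separable. We write $(\delta_x)$ for the standard basis of $l^2(X)$ and $T_{xy}=\langle\delta_x,T\delta_y\rangle$. The projection onto $l^2(S)$ is $\chi_S$, and $\chi_S^\perp=1-\chi_S$. The \emph{mass} of a vector $\xi$ on $S$ is $\|\chi_S\xi\|^2$. Subsets of coarse spaces carry the restricted structure. By greedy colouring, a relation of bounded degree is a finite union of graphs of partial bijections.

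Let $\tX=X\times\N$, with projection $\pi:\tX\to X$. We identify $X$ with $X\times\{1\}$. The entourages of $\tX$ are the sets whose image under $\pi\times\pi$ is an entourage. If $X$ is locally finite, $C^*(X)$ is the closure of the set of controlled operators $T$ on $l^2(\tX)$ such that $\chi_{\pi^{-1}(x)}T\chi_{\pi^{-1}(y)}$ is compact for all $x,y\in X$.

\begin{definition}
We treat two cases in parallel.
\begin{itemize}
\item In the \emph{Roe case}, $X$ is locally finite and $A^*(X)=C^*(X)$. A set $Z\subseteq\tX$ is \emph{admissible} if it meets each fibre of $\pi$ in a finite set.
\item In the \emph{stable uniform case}, $X$ is arbitrary and $A^*(X)=C^*_u(X)\otimes\K(l^2(\N))$. A set $Z\subseteq\tX$ is \emph{admissible} if it lies in $X\times\{1,\dots,n\}$ for some $n$.
\end{itemize}
\end{definition}

The following is well known; compare \cite{MV0}.

\begin{lemma}\label{unit}
$A^*(X)$ is the closure of the directed union of the algebras $C^*_u(Z)$ with $Z$ admissible. In particular, the projections $\chi_Z$ form an approximate unit.
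\end{lemma}

\begin{proof}
Only density in the Roe case needs comment. Let $T$ be controlled with compact entries. By local finiteness, each $\chi_{\pi^{-1}(x)}T$ is compact, and $T$ is block diagonal for a partition of $X$ into countable sets. Enumerate each of these sets as $x_1,x_2,\dots$, and choose finite sets $Z_{x_n}\subseteq\pi^{-1}(x_n)$ with $\|\chi_{\pi^{-1}(x_n)\setminus Z_{x_n}}T\|\leq2^{-n}\epsilon$. Their union $Z$ is admissible and $\|\chi_Z^\perp T\|\leq\epsilon$. Now do the same for $T^*$.
\end{proof}

The passage from spaces to algebras is also standard; compare \cite[Theorem 4]{BNW} and \cite[Appendix A]{SW}. A \emph{lift} of a coarse equivalence $f:X\to Y$ is a bijection $h:\tX\to\tY$ with $\pi h$ close to $f\pi$.

\begin{lemma}\label{lift}
A coarse equivalence of locally finite spaces has a lift, and every lift $h$ satisfies $u_hC^*(X)u_h^*=C^*(Y)$. If both spaces have bounded geometry, some lift also induces an isomorphism $C^*_u(X)\otimes\K\cong C^*_u(Y)\otimes\K$.
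\end{lemma}

\begin{proof}
Choose a retraction $r:Y\to f(X)$ close to the identity. For $y\in f(X)$, the sets $f^{-1}(y)$ and $r^{-1}(y)$ are finite and non-empty. Enumerate $f^{-1}(y)\times\N$ and $r^{-1}(y)\times\N$ level by level, and let $h$ match the enumerations. This is a lift.

Any lift is a coarse equivalence. It and its inverse map each fibre of $\pi$ into finitely many fibres, so they preserve admissibility in the Roe case. Under bounded geometry, $|f^{-1}(y)|$ and $|r^{-1}(y)|$ are bounded, so the lift just constructed and its inverse also preserve admissibility in the stable uniform case. Apply Lemma \ref{unit}.
\end{proof}

\begin{definition}
A bounded family $(\xi_i)_{i\in I}$ in $l^2(\tX)$ is \emph{localised along} a map $a:I\to\tX$ if for every $\epsilon>0$ there is an entourage $E$ with $\|\chi_{E[a(i)]}^\perp\xi_i\|\leq\epsilon$ for all $i$.
\end{definition}

\begin{lemma}\label{loc}
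\begin{enumerate}
\item For each contraction $T\in A^*(X)$ and $\epsilon>0$ there is an entourage $E$ such that
$$\|\chi_{E[S]}^\perp T\xi\|\leq\epsilon+\|\chi_S^\perp\xi\|$$
for all $S\subseteq\tX$ and all unit vectors $\xi$. Hence elements of $A^*(X)$ preserve localisation along any given map.
\item A family of unit vectors that is localised along $a$ is localised along $b$ if and only if $a$ and $b$ are close.
\end{enumerate}
\end{lemma}

\begin{proof}
For part 1, let $E$ be the support of a controlled $T'$ with $\|T-T'\|\leq\epsilon$, and note that $\chi_{E[S]}^\perp T'\chi_S=0$. For part 2, if $\xi_i$ has mass more than $1/2$ on both $E[a(i)]$ and $E[b(i)]$, then these sets meet and $(a(i),b(i))\in E^{-1}\circ E$. The converse is clear.
\end{proof}

\section{Analytic preliminaries}\label{apsec}

We start by making Morita equivalences concrete. The first part of the next lemma is essentially \cite[Lemma 3.1]{SW}; for disconnected spaces see also \cite{MV2,Z}.

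\begin{lemma}\label{spatial}
Write $A=A^*(X)$ and $B=A^*(Y)$.
\begin{enumerate}
\item Every $*$-isomorphism $A\to B$, or $C^*_u(X)\to C^*_u(Y)$, is implemented by a unitary.
\item If $A$ and $B$ are Morita equivalent, there is a closed space $M$ of bounded operators $l^2(\tX)\to l^2(\tY)$ with
\begin{equation}\label{tro}
BM\subseteq M,\quad MA\subseteq M,\quad \overline{\mathrm{span}}\,M^*M=A,\quad\overline{\mathrm{span}}\,MM^*=B.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Put $z,z'\in\tX$ in the same \emph{component} if $\{(z,z')\}$ is an entourage. For each component $C$, the subspace $l^2(C)$ reduces $A$, and $\K(l^2(C))$ is an ideal of $A$. A non-zero closed ideal contains a matrix unit, and hence one of these ideals. So the $\K(l^2(C))$ are exactly the minimal ideals. The given representation of $A$ therefore has an intrinsic description: it is the direct sum, over the minimal ideals, of the unique irreducible representation that is non-zero on that ideal. The same holds for $B$ and for uniform Roe algebras. Part 1 follows.

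Let $M$ be a $B$--$A$ imprimitivity bimodule. Induction by $M$ preserves direct sums and irreducibility, and acts on kernels by an isomorphism of ideal lattices \cite[Section 3.3]{RW}. Thus $M\otimes_Al^2(\tX)\cong l^2(\tY)$ as representations of $B$. Identify $m\in M$ with the operator $\xi\mapsto m\otimes\xi$. The two inner products become $m^*m'$ and $mm'^*$, which gives \eqref{tro}.
\end{proof}

For admissible sets $Z,Z'$, we write $V:Z\rightsquigarrow Z'$ to mean that $V^*V=\chi_Z$ and $\chi_{Z'}V=V$. Such a $V$ is an isometry from $l^2(Z)$ into $l^2(Z')$.

\begin{lemma}\label{isom}
If $M$ satisfies \eqref{tro} and $Z\subseteq\tX$ is admissible, there are an admissible $Z'\subseteq\tY$ and $V:Z\rightsquigarrow Z'$ in $M$.
\end{lemma}

\begin{proof}
By \eqref{tro} and Lemma \ref{unit}, there are an admissible $Z''\subseteq\tY$ and $m_i,m_i'\in M$ with $m_i=\chi_{Z''}m_i\chi_Z$ and $\|\chi_Z-\sum_{i=1}^n(m_i')^*m_i\|<1$. Define $s_i\in B$ by $s_i\delta_{(y,j)}=\delta_{(y,nj+i)}$ for $(y,j)\in Z''$, and by zero on the other basis vectors. The $s_i$ have orthogonal ranges, so $m=\sum s_im_i\in M$ is bounded below on $l^2(Z)$. Its range is supported on an admissible set. Take $V=m(m^*m)^{-1/2}$, with the inverse computed in $\chi_ZA\chi_Z$.
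\end{proof}

We use Hall's theorem in the following form \cite{Hall}: a family of finite sets has distinct representatives if, for each $n$, any $n$ of the sets cover at least $n$ points.

\begin{lemma}\label{select}
Let $(p_{ji})_{j\in J,i\in I}$ be non-negative with $\sum_ip_{ji}\leq1$ for all $j$. Suppose that $G_i\subseteq J$ and $\sum_{j\in G_i}p_{ji}\geq1/2$ for all $i$. Then there is an at most three-to-one map $h:I\to J$ with $h(i)\in G_i$ for all $i$.
\end{lemma}

\begin{proof}
Shrink each $G_i$ to a finite set with $\sum_{j\in G_i}p_{ji}\geq1/3$. Any $n$ of these sets cover at least $n/3$ points. Apply Hall's theorem to the sets $G_i\times\{1,2,3\}$.
\end{proof}

The next two lemmas are the main tools of the paper. They rest on two known results.

The first is the Lov\'asz local lemma \cite[Lemma 5.1.1]{AS}. Consider finitely many events $B_\alpha$ in a product probability space, each determined by a given set of coordinates. Write $\alpha\sim\beta$ if $\alpha\neq\beta$ and their sets of coordinates meet. If there are $x_\alpha\in[0,1)$ with $\Prob(B_\alpha)\leq x_\alpha\prod_{\beta\sim\alpha}(1-x_\beta)$ for all $\alpha$, then some point lies in no $B_\alpha$.

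The second is the dual form \cite{BG} of Talagrand's transportation inequality \cite{Tal}. For standard Gaussian measure $\gamma$ on $\mathbb{R}^m$ and bounded continuous $\psi$ of mean zero,
$$\int\exp\Big(\inf_y\big[\psi(y)+\tfrac12|x-y|^2\big]\Big)d\gamma(x)\leq1.$$
The map $s\mapsto\exp(2\pi\sqrt{-1}\,\gamma((-\infty,s]))$ is $\sqrt{2\pi}$-Lipschitz and takes Gaussian measure on $\mathbb{R}$ to Haar measure on the circle $\T$. Applying it in each coordinate, we get, for continuous $\psi:\T^m\to\mathbb{R}$ of mean zero,
\begin{equation}\label{transport}
\int_{\T^m}\exp\Big(\inf_{b'}\Big[\psi(b')+\frac{|b-b'|^2}{4\pi}\Big]\Big)db\leq1 .
\end{equation}
Here and below, $|\cdot|$ is the Euclidean norm on $\mathbb{C}^m$.

\begin{lemma}\label{simul}
Let $(p_{ji})_{j\in J,i\in I}$ be non-negative, with all row and column sums at most one. Let $k\in\N$, and give $\Omega=(\T^k)^J$ its Haar probability measure. Suppose that $\Phi_i:\Omega\to\mathbb{R}$ satisfy
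$$|\Phi_i(d)-\Phi_i(d')|^2\leq\sum_jp_{ji}|d(j)-d'(j)|^2 .$$
Then there is a single $d\in\Omega$ with $\Phi_i(d)\leq\E\Phi_i+202$ for all $i\in I$.
\end{lemma}

\begin{proof}
For $n\geq0$ let $J_{i,n}=\{j\mid p_{ji}>2^{-n}\}$. These sets are finite, and $J_{i,0}$ is empty. Each $j$ lies in $J_{i,n}$ for at most $2^n$ values of $i$, and
\begin{equation}\label{scales}
\sum_{n\geq1}2^{-n}|J_{i,n}|\leq\sum_j2p_{ji}\leq2.
\end{equation}
Let $\Phi_{i,n}$ be the average of $\Phi_i$ over the coordinates outside $J_{i,n}$. Then $\Phi_{i,n}\to\Phi_i$ uniformly. Also $\Phi_{i,n}$ is $1$-Lipschitz for the pseudometric given by $\rho_{i,n}(d,d')^2=\sum_{j\in J_{i,n}}p_{ji}|d(j)-d'(j)|^2$. Put
$$\Psi_{i,n}(d)=\min_{d'}\big[\Phi_{i,n}(d')+\rho_{i,n}(d,d')^2\big].$$
This is a continuous function of the coordinates in $J_{i,n}$. We have $\Psi_{i,0}=\E\Phi_i$. Since $\rho-\rho^2\leq1/4$, we also have $\Phi_{i,n}\leq\Psi_{i,n}+1/4$.

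Let $n\geq1$ and $\lambda_n=2^n/(8\pi)$. We claim that
\begin{equation}\label{expmom}
\E\exp\big(\lambda_n(\Psi_{i,n}-\Psi_{i,n-1})\big)\leq1.
\end{equation}
Write $a$ for the coordinates in $J_{i,n-1}$ and $b$ for those in $J_{i,n}\setminus J_{i,n-1}$. Fix $a$, and let $a'$ attain the minimum defining $\Psi_{i,n-1}(a)$. The coordinates of $b$ have weights $p_{ji}\leq2^{1-n}$, so
$$\Psi_{i,n}(a,b)-\Psi_{i,n-1}(a)\leq\inf_{b'}\big[\Phi_{i,n}(a',b')-\Phi_{i,n-1}(a')+2^{1-n}|b-b'|^2\big].$$
The function $\psi=\lambda_n(\Phi_{i,n}(a',\cdot)-\Phi_{i,n-1}(a'))$ has mean zero, and $\lambda_n2^{1-n}=1/(4\pi)$. Thus \eqref{transport} gives \eqref{expmom} conditionally on $a$, which proves the claim.

Let $t_{i,n}=2(n+|J_{i,n}|)/\lambda_n$, and let $B_{i,n}$ be the open set on which $\Psi_{i,n}-\Psi_{i,n-1}>t_{i,n}$. By \eqref{expmom} and Markov's inequality,
$$\Prob(B_{i,n})\leq4^{-n}\exp(-2|J_{i,n}|).$$
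Give $B_{i,n}$ the weight $x_{i,n}=4^{-n}$. For each $n'\geq1$, at most $2^{n'}|J_{i,n}|$ of the sets $J_{i',n'}$ meet $J_{i,n}$. As $1-x\geq e^{-2x}$ on $[0,1/4]$,
$$\prod_{(i',n')\sim(i,n)}(1-x_{i',n'})\geq\exp\Big(-2|J_{i,n}|\sum_{n'\geq1}2^{-n'}\Big)=\exp(-2|J_{i,n}|).$$
By the local lemma, no finite family of the $B_{i,n}$ covers $\Omega$. By compactness, some $d$ avoids them all. By \eqref{scales}, $\sum_nt_{i,n}\leq64\pi$. Hence $\Phi_{i,n}(d)\leq\E\Phi_i+64\pi+1/4$ for all $i$ and $n$. Let $n\to\infty$.
\end{proof}

Averaging over diagonal unitaries is the idea behind the concentration inequality of \cite{MV1}, and the fourth moment estimate below was used by Zhang \cite{Z}. The new point is that a fixed finite set of unitaries serves all indices.

\begin{lemma}\label{sampling}
Let $V:l^2(I)\to l^2(J)$ and $W:l^2(J)\to l^2(K)$ be isometries, and let $k\in\N$. There are unitaries $d_1,\dots,d_k\in l^\infty(J)$ such that for all $i\in I$ and all $S\subseteq K$,
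$$\Big(\sum_j|V_{ji}|^2\|\chi_SW\delta_j\|^2\Big)^{1/2}\leq\max_l\|\chi_SWd_lV\delta_i\|+\frac{203}{\sqrt k}.$$
\end{lemma}

\begin{proof}
The matrix $p_{ji}=|V_{ji}|^2$ has row and column sums at most one. For $d=(d_1,\dots,d_k)\in(\T^k)^J$, define probability vectors on $K$ by
$$m_i(z)=\sum_j|W_{zj}|^2p_{ji},\qquad\sigma_i^d(z)=\frac1k\sum_l|(Wd_lV)_{zi}|^2 .$$
Let $\Phi_i(d)=\sqrt k\,\|(\sigma_i^d)^{1/2}-m_i^{1/2}\|_{l^2(K)}$. The triangle inequalities in $l^2(K)$ and $\mathbb{C}^k$ give
$$|\Phi_i(d)-\Phi_i(d')|^2\leq\sum_l\|W(d_l-d_l')V\delta_i\|^2=\sum_jp_{ji}|d(j)-d'(j)|^2.$$
The absolutely convergent sum $(Wd_lV)_{zi}=\sum_jW_{zj}d_l(j)V_{ji}$ has second absolute moment $m_i(z)$. Expanding shows that its fourth absolute moment is at most $2m_i(z)^2$. So $\sigma_i^d(z)$ has mean $m_i(z)$ and variance at most $m_i(z)^2/k$, and it vanishes if $m_i(z)=0$. Since $(\sqrt\sigma-\sqrt m)^2\leq(\sigma-m)^2/m$, we get $\E\Phi_i^2\leq\sum_zm_i(z)=1$.

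Lemma \ref{simul} now gives $d$ with $\Phi_i(d)\leq203$ for all $i$. Therefore $\|\chi_Sm_i^{1/2}\|\leq\|\chi_S(\sigma_i^d)^{1/2}\|+203/\sqrt k$, which implies the statement.
\end{proof}

\section{Morita equivalences and coarse equivalences}\label{morsec}

In this section we prove Theorems \ref{main} and \ref{uniform}. We work in either of the two cases of Section \ref{defsec}, write $A=A^*(X)$ and $B=A^*(Y)$, and fix $M$ satisfying \eqref{tro}. Every statement has a counterpart in which $X$ and $Y$ are exchanged and $M$ is replaced by $M^*$.

\begin{lemma}\label{twostep}
Let $V:Z\rightsquigarrow Z_1$ be in $M$ and $W:Z_1\rightsquigarrow Z_2$ in $M^*$. For every $\epsilon>0$ there is an entourage $E$ of $\tX$ such that
$$\sum_{y\in Z_1}|V_{yz}|^2\|\chi_{E[z]}^\perp W\delta_y\|^2\leq\epsilon\quad\text{for all }z\in Z.$$
\end{lemma}

\begin{proof}
Apply Lemma \ref{sampling} with $203/\sqrt k\leq\sqrt\epsilon/2$. The $k$ operators $Wd_lV$ lie in $M^*BM\subseteq A$. So there is one entourage $E$ with $\|\chi_{E[z]}^\perp Wd_lV\delta_z\|\leq\sqrt\epsilon/2$ for all $l$ and $z$.
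\end{proof}

The next lemma does the job that property A does in \cite{SW}.

\begin{lemma}\label{localise}
Let $V:Z\rightsquigarrow Z_1$ be in $M$. Then $(V\delta_z)_{z\in Z}$ is localised along an at most three-to-one map $Z\to Z_1$.
\end{lemma}

\begin{proof}
Put $V_1=V$. Use Lemma \ref{isom} to choose $V_2:Z_1\rightsquigarrow Z_2$ in $M^*$ and $V_3:Z_2\rightsquigarrow Z_3$ in $M$. Given $z_0\in Z$, consider the Markov chain $z_0,z_1,z_2,z_3$ in which the step from $z_{r-1}$ to $z_r\in Z_r$ has probability $|(V_r)_{z_rz_{r-1}}|^2$.

Let $0<\epsilon\leq1/4$. Lemma \ref{twostep} and its counterpart give entourages $E$ of $\tX$ and $F$ of $\tY$ such that, for every $z_0$,
$$\Prob(z_2\notin E[z_0])\leq1/4,\qquad\Prob(z_3\notin F[z_1])\leq\epsilon^2/4 .$$
Let
$$G=\{w\in Z_2\mid\|\chi_{F[y]}^\perp V_3\delta_w\|\leq\epsilon\text{ for some }y\in\tY\}.$$
Conditionally on any $z_1$ and any $z_2\notin G$, the event $z_3\notin F[z_1]$ has probability more than $\epsilon^2$. Hence $\Prob(z_2\notin G)\leq1/4$, and $\Prob(z_2\in G\cap E[z_0])\geq1/2$. For each fixed $w$, the sum of $\Prob(z_2=w)$ over all starting points $z_0$ is at most one. So Lemma \ref{select} gives an at most three-to-one map $h:Z\to G$ with $h(z)\in E[z]$.

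Split $Z$ into three sets on each of which $h$ is injective. Let $t_l\in A$ be the partial isometry that sends $\delta_{h(z)}$ to $\delta_z$ for $z$ in the $l$th set, and kills the other basis vectors. For such $z$,
$$V\delta_z=(Vt_lV_3^*)\,V_3\delta_{h(z)},$$
and $Vt_lV_3^*$ is a contraction in $B$. By the definition of $G$ and part 1 of Lemma \ref{loc}, there are an entourage $F_\epsilon$ and points $y_\epsilon(z)$ with
$$\|\chi_{F_\epsilon[y_\epsilon(z)]}^\perp V\delta_z\|\leq2\epsilon\quad\text{for all }z\in Z.$$
The sets $F_\epsilon[y_\epsilon(z)]$ and $F_{1/4}[y_{1/4}(z)]$ both carry mass at least $3/4$, so they meet. Thus each $y_\epsilon$ is close to $y_{1/4}$, and $(V\delta_z)$ is localised along $y_{1/4}$. Finally, apply Lemma \ref{select} to the weights $|V_{yz}|^2$ and the sets $Z_1\cap F_{1/4}[y_{1/4}(z)]$. It gives an at most three-to-one map $Z\to Z_1$ that is close to $y_{1/4}$.
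\end{proof}

For each admissible $Z\subseteq\tX$, fix $V_Z\in M$ as in Lemma \ref{isom} and a corresponding map $f_Z$ as in Lemma \ref{localise}. In the same way, fix $W_{Z'}\in M^*$ and $g_{Z'}$ for each admissible $Z'\subseteq\tY$.

\begin{lemma}\label{props}
Let $Z\subseteq\tX$ be admissible.
\begin{enumerate}
\item If $Z_1\subseteq\tX$ is admissible and $E\subseteq Z_1\times Z$ is an entourage of bounded degree, then $(f_{Z_1}\times f_Z)(E)$ is an entourage.
\item If $(S_i)$ are disjoint non-empty finite subsets of $Z$ and $\bigcup S_i\times S_i$ is an entourage, then so is $\bigcup f_Z(S_i)\times f_Z(S_i)$.
\item If $V_Z:Z\rightsquigarrow Z'$ and $f_Z:Z\to Z'$, then $g_{Z'}f_Z$ is close to the inclusion of $Z$ in $\tX$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $V=V_Z$. For part 1 we may assume that $E$ is the graph of a partial bijection. Its indicator matrix $t$ lies in $A$, and $V_{Z_1}\delta_w=(V_{Z_1}tV^*)V\delta_z$ for $(w,z)\in E$. This family of unit vectors, indexed by $E$, is therefore localised along both $f_{Z_1}(w)$ and $f_Z(z)$. Apply part 2 of Lemma \ref{loc}.

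For part 2, choose $s_i\in S_i$. Let $T\in A$ send $\delta_{s_i}$ to $|S_i|^{-1/2}\sum_{z\in S_i}\delta_z$ and kill the other basis vectors. For any $d\in l^\infty(Z)$, the vectors $VdT\delta_{s_i}=(VdTV^*)V\delta_{s_i}$ are localised along $f_Z(s_i)$. Apply Lemma \ref{sampling}, with $k$ large, to the isometries $T:l^2(\{s_i\}_i)\to l^2(Z)$ and $V$. We obtain an entourage $F$ with
$$\frac1{|S_i|}\sum_{z\in S_i}\|\chi_{F[f_Z(s_i)]}^\perp V\delta_z\|^2\leq\frac18\quad\text{for all }i.$$
Enlarge $F$ so that also $\|\chi_{F[f_Z(z)]}^\perp V\delta_z\|^2\leq1/4$ for all $z$. Let $S_i'$ consist of those $z\in S_i$ whose term in the displayed sum is at most $1/4$. For $z\in S_i'$ we have $(f_Z(z),f_Z(s_i))\in F^{-1}\circ F$. Since $|S_i'|\geq|S_i|/2$, there are injections $S_i\setminus S_i'\to S_i'$. The union of their graphs is an entourage of bounded degree, so its image under $f_Z\times f_Z$ is an entourage by part 1. Composing these entourages proves part 2.

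For part 3, write $W=W_{Z'}$. Choose $F$ such that each $V\delta_z$ has mass at least $3/4$ on $F[f_Z(z)]$. Choose $E$ as in Lemma \ref{twostep} for $\epsilon=1/16$, and so large that each $W\delta_y$ has mass at least $3/4$ on $E[g_{Z'}(y)]$. By Markov's inequality, $V\delta_z$ has mass at least $1/2$ on
$$G_z=\{y\in Z'\cap F[f_Z(z)]\mid\|\chi_{E[z]}^\perp W\delta_y\|^2\leq1/4\}.$$
Lemma \ref{select} gives an at most three-to-one map $h$ with $h(z)\in G_z$. The sets $E[z]$ and $E[g_{Z'}h(z)]$ meet, so $g_{Z'}h$ is close to the inclusion. The set $\{(h(z),f_Z(z))\mid z\in Z\}$ is an entourage of bounded degree. By the counterpart of part 1, $g_{Z'}h$ is close to $g_{Z'}f_Z$.
\end{proof}

Recall that $X=X\times\{1\}$ is admissible. Define
$$f=\pi f_X:X\to Y,\qquad g=\pi g_Y:Y\to X.$$

\begin{lemma}\label{descend}
For each admissible $Z\subseteq\tX$, the map $\pi f_Z$ is close to $f\pi|_Z$. The maps $gf$ and $fg$ are close to the identities.
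\end{lemma}

\begin{proof}
Let $Z_1=Z\cup X$. By part 1 of Lemma \ref{props}, the restrictions of $f_{Z_1}$ to $Z$ and $X$ are close to $f_Z$ and $f_X$. So we need to show that $f_{Z_1}$ is close to $f_{Z_1}\pi$ on $Z_1$. In the stable uniform case this follows from part 1 again, because $\{(z,\pi(z))\mid z\in Z_1\}$ has bounded degree. In the Roe case it is part 2, applied to the sets $Z_1\cap\pi^{-1}(x)$.

Now let $V_X:X\rightsquigarrow Z'$. By the counterpart of what we just proved, $gf=g\pi f_X$ is close to $\pi g_{Z'}f_X$. This is close to the identity by part 3 of Lemma \ref{props}. The case of $fg$ is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Condition 1 implies condition 2 by Lemma \ref{lift}, and condition 2 implies condition 3. Assume condition 3. Lemma \ref{spatial} provides $M$, and hence $f$ and $g$, in the Roe case. By Lemma \ref{descend} and symmetry, it is enough to show that $f$ is controlled.

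Let $E$ be an entourage of $X$. Each point of $X$ occurs in finitely many pairs of $E$. So there are an admissible set $Z$ and injections $\alpha,\beta:E\to Z$ with $(\pi\alpha(e),\pi\beta(e))=e$ for all $e\in E$. The set $\{(\alpha(e),\beta(e))\mid e\in E\}$ is an entourage of $\tX$ and the graph of a partial bijection. By part 1 of Lemma \ref{props}, $f_Z\alpha$ and $f_Z\beta$ are close. By Lemma \ref{descend}, so are $f\pi\alpha$ and $f\pi\beta$. This says that $(f\times f)(E)$ is an entourage.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniform}]
Suppose that the uniform Roe algebras are Morita equivalent. Then so are their stabilisations, and we obtain $f$ and $g$ in the stable uniform case. The map $f_X$ is at most three-to-one with values in some $Y\times\{1,\dots,n\}$. So the fibres of $f$ have bounded size, and likewise those of $g$. By part 1 of Lemma \ref{props}, $f$ and $g$ therefore take entourages of bounded degree to entourages of bounded degree. The graphs of $gf$ and $fg$ have bounded degree, and are entourages by Lemma \ref{descend}. This proves part 1.

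Suppose in addition that $Y$ has bounded geometry and $X$ does not. Take an entourage $E$ of $X$ with $\sup_x|E[x]|=\infty$, and inductively choose disjoint sets $S_n\subseteq E[x_n]$ with $|S_n|=n$. Then $\bigcup S_n\times S_n\subseteq E\circ E^{-1}$. By part 2 of Lemma \ref{props}, the sets $f(S_n)$ have bounded size. This contradicts the bound on the fibres of $f$. So both spaces equal their cores, and are coarsely equivalent. The converse implication in part 2 follows from Lemma \ref{lift}.
\end{proof}

\section{Isomorphisms and bijective coarse equivalences}\label{bijsec}

In this section we prove Theorem \ref{bijective}. Let $a:Z\to Y$ be a map from a set to a coarse space. A bounded operator $T:l^2(Z)\to l^2(Y)$ \emph{covers} $a$ if $\{(y,a(z))\mid T_{yz}\neq0\}$ is an entourage. Let $N(a)$ be the norm closure of the space of such operators. It is a left $C^*_u(Y)$-module and a right $l^\infty(Z)$-module.

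We need the paving theorem of Marcus, Spielman and Srivastava \cite{MSS}. For each $\epsilon>0$ there is $r$ such that, for every finite square matrix $T$ with zero diagonal, the index set can be split into sets $Z_1,\dots,Z_r$ with $\|\chi_{Z_l}T\chi_{Z_l}\|\leq\epsilon\|T\|$. By compactness of $\{1,\dots,r\}^Z$, the same holds for bounded operators on any $l^2(Z)$. Paving is used for a similar purpose in \cite{Z}.

\begin{lemma}\label{pave}
Let $U:l^2(Z)\to l^2(Y)$ be an isometry with $Ul^\infty(Z)U^*\subseteq C^*_u(Y)$. Suppose that a bounded operator $w$ covers $a$ and satisfies $\langle U\delta_z,w\delta_z\rangle=1$ for all $z$. Then $U\in N(a)$.
\end{lemma}

\begin{proof}
Given $\epsilon>0$, pave $U^*w-1$ to get a finite partition with $\|\sum_l\chi_{Z_l}U^*w\chi_{Z_l}-1\|\leq\epsilon$. Then $U$ is within $\epsilon$ of $\sum_l(U\chi_{Z_l}U^*)w\chi_{Z_l}\in N(a)$.
\end{proof}

Now fix $X$, $Y$ and an isomorphism as in Theorem \ref{bijective}, implemented by a unitary $U:l^2(X)\to l^2(Y)$. Apply Section \ref{morsec} in the stable uniform case, with $M=(U\otimes1)A^*(X)$, $V_X=U$ and $W_Y=U^*$. Then $(U\delta_x)$ is localised along $f$, and $(U^*\delta_y)$ is localised along $g$.

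\begin{lemma}\label{approx}
The maps $f$ and $g$ are mutually inverse coarse equivalences, $U\in N(f)$, and $U^*\in N(g)$.
\end{lemma}

\begin{proof}
By Lemma \ref{descend} and symmetry, it suffices to show that $f$ is controlled and $U\in N(f)$. Choose an entourage $F$ such that $\eta_x=\chi_{F[f(x)]}U\delta_x$ has norm at least $1/2$ for all $x$. Put $\zeta_x=\eta_x/\|\eta_x\|^2$. Then $\|\zeta_x\|\leq2$ and $\langle U\delta_x,\zeta_x\rangle=1$.

If one space has bounded geometry, then both do and $f$ is controlled, by the proof of Theorem \ref{uniform}. The matrix with columns $\zeta_x$ has bounded entries and support of bounded degree. It is thus a bounded operator, and Lemma \ref{pave} applies.

Suppose from now on that $X$ and $Y$ are metric spaces. If $f$ is not controlled, there is a sequence of pairs at uniformly bounded distance whose images have distance tending to infinity. If every point occurs in finitely many of the pairs, we may pass to a disjoint subsequence. Otherwise $f$ is unbounded on some ball, and we can find a disjoint sequence of such pairs in that ball. Either way we contradict part 1 of Lemma \ref{props}.

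Next we use a Baire category argument, following \cite{BF}. Let $D$ be the compact group $\{\pm1\}^X\subseteq l^\infty(X)$. Let $D(R,\theta)$ be the set of $d\in D$ such that $\|UdU^*-b\|\leq\theta$ for some $b$ supported on pairs at distance at most $R$. These sets are closed, by weak operator compactness of balls, and for fixed $\theta>0$ they cover $D$ as $R$ runs over $\N$. So some $D(R,\theta)$ has interior, and finitely many of its translates cover $D$. The translating elements lie in some $D(R',\theta)$, whence $D=D(R+R',2\theta+\theta^2)$. Thus, given $\epsilon>0$, there are operators $b_d$, all supported in one entourage, with $\|UdU^*-b_d\|\leq\epsilon$ for all $d\in D$.

For finite $S\subseteq X$, let $w_S$ have columns $\zeta_x$ for $x\in S$, and zero elsewhere. Let $\E$ denote the average over those $d\in D$ that equal $1$ off $S$. Then $\E[dU^*w_Sd]=\chi_S$, so $\E[(UdU^*)w_Sd]=U\chi_S$. Put $T_S=\E[b_dw_Sd]$. For a unit vector $\xi$,
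$$\|(T_S-U\chi_S)\xi\|\leq\epsilon\,\big(\E\|w_Sd\xi\|^2\big)^{1/2}=\epsilon\Big(\sum_{x\in S}|\xi(x)|^2\|\zeta_x\|^2\Big)^{1/2}\leq2\epsilon .$$
The $T_S$ cover $f$ with an entourage independent of $S$. Any weak operator cluster point of the net $(T_S)$ therefore covers $f$, and is within $2\epsilon$ of $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bijective}]
We finish with Hall's theorem, as in \cite{WW}. Choose $T$ covering $f$ with $\|T-U\|<1/2$. Its rows and columns have countable support, so $T$ is a direct sum of countable blocks. In each block, truncate the $n$th column to a finite set with error at most $2^{-n-1}$. The result covers $f$ and is at distance less than $1$ from $U$, so it is injective. The supports of its columns thus satisfy Hall's condition, and we get an injection $f_1:X\to Y$ close to $f$. Similarly, there is an injection $g_1:Y\to X$ close to $g$.

The proof of the Schr\"oder--Bernstein theorem gives a bijection $h$ such that, for each $x$, either $h(x)=f_1(x)$ or $g_1h(x)=x$. As $fg_1$ is close to the identity, $h$ is close to $f$, and so is a coarse equivalence. Finally $U\in N(f)=N(h)$, which means that $v=Uu_h^*$ lies in $C^*_u(Y)$.
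\end{proof}

\section{Failure of rigidity for uniform Roe algebras}\label{exsec}

In this section we prove Theorem \ref{example}. The space $X$ is a union of graphs that look locally like trees but have far more edges than vertices. We show that each operator can be approximated without using certain edges, and that these choices can be made compatibly for all operators.

For a matrix $T$ indexed by the vertices of a graph, let $T^{(j)}$ be the part of $T$ supported on pairs at distance exactly $j$. We need graphs for which $T\mapsto T^{(j)}$ is uniformly bounded, but which are not too large. The construction is an economical variant of the homology covers in \cite{AGS}.

\begin{lemma}\label{graphs}
There are constants $C_R$ and finite connected graphs $X_n$, of girth greater than $n$ and with $N_n\geq2^n$ vertices, such that:
\begin{enumerate}
\item $X_n$ has at least $N_n(\log N_n)^{2n+6}$ edges;
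\item if $R\leq n$ and $T$ is an operator on $l^2(X_n)$ supported on pairs at distance at most $R$, then $\|T^{(j)}\|\leq C_R\|T\|$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $n$. By Erd\H{o}s's construction \cite{E}, there is $c>0$ such that for arbitrarily large $m$ there is a graph $H$ of girth greater than $n$ with $m$ vertices and at least $m^{1+c}$ edges. Greedily choose vectors $a_e\in\mathbb{F}_2^q$, one for each edge of $H$, such that any $n$ of them are linearly independent. This is possible with $q=O(\log m)$, as each choice must avoid at most $m^{2n}$ vectors. Put
$$\Gamma=\bigoplus_{t=1}^{n+1}(\mathbb{F}_2^q)^{\otimes t},\qquad s_e=(a_e^{\otimes t})_{t=1}^{n+1}\in\Gamma .$$
Form the covering graph of $H$ with vertex set $H\times\Gamma$, joining $(v,\gamma)$ to $(v',\gamma+s_e)$ for each edge $e=\{v,v'\}$. Its girth is greater than $n$. Let $X_n$ be a component in which the ratio of edges to vertices is at least $m^c$. Then $N_n\geq m^c$ and $\log N_n=O((\log m)^{n+1})$. So for large $m$ we have $N_n\geq2^n$, and part 1 holds.

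For $t\leq n+1$, choose independent uniformly random linear functionals $u_1,\dots,u_t$ on $\mathbb{F}_2^q$. Let $\lambda:\Gamma\to\mathbb{F}_2$ be $u_1\otimes\dots\otimes u_t$ applied to the $t$th summand, and let $d_t(v,\gamma)=(-1)^{\lambda(\gamma)}$. A geodesic of length $j\leq n$ in $X_n$ projects to $j$ distinct edges of $H$. For these edges, the bits $\lambda(s_e)=\prod_ru_r(a_e)$ are independent, and each equals $1$ with probability $2^{-t}$. Hence, with $0^0=1$,
$$\E[d_tTd_t]=\sum_{j=0}^R(1-2^{1-t})^j\,T^{(j)}.$$
The left side has norm at most $\|T\|$. Inverting the Vandermonde system given by $t=1,\dots,R+1$ proves part 2.
\end{proof}

Work for the moment in one graph $X_n$ with $n$ large. Put $N=N_n$ and $p=(\log N)^{-2}$. A \emph{random set} of edges contains each edge independently with probability $p$.

Suppose that $1\leq i\leq j<n/4$, and that $T=T^{(j)}$ has norm at most $2$. Write $T=\sum_eT_e$, where $T_e$ keeps those entries $T_{xy}$ for which $e$ is the $i$th edge of the geodesic from $y$ to $x$. Call $e$ \emph{heavy} if $\|T_e\|>p$, and \emph{light} otherwise. Comparing Hilbert--Schmidt norms shows that there are at most $4N(\log N)^4$ heavy edges. For a set $Q$ of edges, put
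$$T^Q=\sum_{e\text{ heavy}}T_e+\frac1{1-p}\sum_{e\text{ light},\ e\notin Q}T_e .$$
Call $Q$ \emph{good} for $(T,i,j)$ if $\|T-T^Q\|\leq(\log N)^{-1/4}$.

\begin{lemma}\label{cut}
For each $j$ there is $n(j)>4j$ such that, for $n\geq n(j)$ and any $T$ and $i$ as above, a random set is good for $(T,i,j)$ with probability at least $1/2$.
\end{lemma}

\begin{proof}
We use the matrix Bernstein inequality \cite[Theorem 1.6]{Tr}. Let $Z_e$ be independent $N\times N$ random matrices of mean zero and norm at most $L$, such that $\|\sum\E Z_eZ_e^*\|$ and $\|\sum\E Z_e^*Z_e\|$ are at most $\sigma^2$. Then
$$\Prob\Big(\Big\|\sum Z_e\Big\|\geq t\Big)\leq2N\exp\Big(\frac{-t^2/2}{\sigma^2+Lt/3}\Big).$$

We have $T-T^Q=\sum_{e\text{ light}}\theta_eT_e$, where $\theta_e=(1_{e\in Q}-p)/(1-p)$. For $p\leq1/2$, these variables have mean zero, modulus at most $1$ and variance at most $2p$. The girth exceeds $4j$, so two geodesics of length $j$ from $y$ to $x$ and from $y$ to $x'$ have the same $i$th edge exactly when $d(x,x')\leq2(j-i)$. This, and the same observation for the reversed geodesics, give
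$$\sum_eT_eT_e^*=\sum_{s\leq2(j-i)}(TT^*)^{(s)},\qquad\sum_eT_e^*T_e=\sum_{s\leq2(i-1)}(T^*T)^{(s)}.$$
By Lemma \ref{graphs}, both have norm at most $8jC_{2j}$. Dropping the heavy terms only decreases these positive operators. So we may take $L=p$, $\sigma^2=16jC_{2j}p$ and $t=(\log N)^{-1/4}$. The resulting bound is $2N\exp(-c_j(\log N)^{3/2})$ for some $c_j>0$, and this tends to zero.
\end{proof}

Let $\mathcal{T}_n$ be the set of triples $(T,i,j)$ as above such that $n\geq n(j)$ and the entries of $T$ lie in $N^{-2}\mathbb{Z}[\sqrt{-1}]$. For large $n$ we have $|\mathcal{T}_n|\leq n^2(4N^2+1)^{2N^2}\leq2^{N^3}$.

\begin{lemma}\label{lists}
For all large $n$ there are lists $\mathcal{L}_s$ of sets of edges of $X_n$, indexed by $s\in\{0,1\}^n$, such that:
\begin{enumerate}
\item each list contains a good set for each member of $\mathcal{T}_n$;
\item any $n$ or fewer sets, taken from lists with distinct indices, have at least $\frac12N(\log N)^6$ edges in common.
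\end{enumerate}
\end{lemma}

\begin{proof}
Fill each list with $N^4$ random sets, all independent. By Lemma \ref{cut}, part 1 fails with probability at most $2^{n+N^3-N^4}$. In part 2, the size of a given intersection is binomial with mean at least $N(\log N)^6$, by Lemma \ref{graphs}. By Chernoff's bound, it is less than half its mean with probability at most $e^{-N}$. There are at most $N^{6n}$ such intersections, and $n\leq\log_2N$. So both failure probabilities tend to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
Let $X=\bigsqcup X_n$, with the graph metric on each $X_n$ and distance $N_n+N_m$ between points of distinct graphs $X_n$ and $X_m$. This is a locally finite metric space. Call a bounded operator \emph{$j$-pure} if it has the form $\bigoplus T_n$ with $T_n=T_n^{(j)}$ acting on $l^2(X_n)$. By Lemma \ref{graphs}, the compact operators and the pure operators span a dense subspace of $C^*_u(X)$.

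Consider all triples $\tau=(T,i,j)$ in which $1\leq i\leq j$ and $T$ is a $j$-pure contraction. There are continuum many, so we can label them by distinct infinite binary sequences. Fix $\tau$ and let $n$ be large. Round the entries of $T_n$ to nearest points of $N_n^{-2}\mathbb{Z}[\sqrt{-1}]$. This gives $S_n$ with $\|S_n-T_n\|\leq1/N_n$ and $(S_n,i,j)\in\mathcal{T}_n$. Let $s$ consist of the first $n$ digits of the label of $\tau$, and choose a set $Q_n$ in $\mathcal{L}_s$ that is good for $(S_n,i,j)$. Let $Q_\tau$ be the union, over all large $n$, of the sets of light edges in $Q_n$. Let $T^\tau=\bigoplus S_n^{Q_n}$, with zero in the finitely many remaining blocks. Then:
\begin{itemize}
\item $T-T^\tau$ is compact, and the support of $T^\tau$ lies in that of $T$;
\item if $T^\tau_{xy}\neq0$, then the $i$th edge of the geodesic from $y$ to $x$ is not in $Q_\tau$.
\end{itemize}
Distinct triples $\tau_1,\dots,\tau_k$ use lists with distinct indices for all large $n$. So $Q_{\tau_1}\cap\dots\cap Q_{\tau_k}$ contains at least $\frac12N_n(\log N_n)^6-4kN_n(\log N_n)^4$ edges of $X_n$ for large $n$, and is infinite.

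Call a set of edges \emph{thin} if it meets some such finite intersection in a finite set. Thin sets are closed under subsets and finite unions. Finite sets are thin, and the set of all edges is not. For an entourage $E$ of $X$, let $\mathrm{ed}(E)$ be the set of edges that lie on a geodesic in some $X_n$ joining a pair in $E$. Since the girths tend to infinity, $\mathrm{ed}(E\circ E')$ is contained in $\mathrm{ed}(E)\cup\mathrm{ed}(E')$ up to a finite set. Hence the entourages $E$ of $X$ with $\mathrm{ed}(E)$ thin form a coarse structure. Call the resulting locally finite space $X'$. Finite sets are entourages of $X'$, but the adjacency relation is not.

Clearly $C^*_u(X')\subseteq C^*_u(X)$, and $C^*_u(X')$ contains all compact and all diagonal operators. Let $T$ be $j$-pure with $j\geq1$. Apply the construction above for $i=1,\dots,j$ in succession, rescaling as needed, and let $\tau_1,\dots,\tau_j$ be the triples used. We obtain a compact perturbation of $T$ whose support $E$ has $\mathrm{ed}(E)$ disjoint from $Q_{\tau_1}\cap\dots\cap Q_{\tau_j}$. Thus $T\in C^*_u(X')$, and $C^*_u(X')=C^*_u(X)$.

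Suppose finally that $X'$ is coarsely equivalent to a metric space. Then it has entourages $E_1,E_2,\dots$ such that every entourage lies in one of them. Each $E_k$ omits infinitely many adjacent pairs, so we can choose adjacent pairs $(x_k,y_k)\notin E_k$ lying in distinct graphs $X_n$. The partial isometry $\delta_{y_k}\mapsto\delta_{x_k}$ lies in $C^*_u(X)$, but has distance at least $1$ from every operator controlled on $X'$. This is a contradiction.
\end{proof}

\appendix

\section{Categorical interpretation}\label{cat}

Theorem \ref{main} can be refined to a statement about morphisms. For (extended) metric spaces, the following is due to Mart\'inez and Vigolo \cite{MV1,MV2}; an algebraic version is in \cite[Appendix A]{SW}. Call two isomorphisms $C^*(X)\to C^*(Y)$ \emph{equivalent} if they differ by conjugation by a unitary multiplier of $C^*(Y)$.

\begin{theorem}
Let $X$ and $Y$ be locally finite coarse spaces. Sending $f$ to $\mathrm{Ad}(u_h)$, for a lift $h$ of $f$, defines a bijection from closeness classes of coarse equivalences $X\to Y$ to equivalence classes of $*$-isomorphisms $C^*(X)\to C^*(Y)$. It respects composition. In particular, the outer automorphism group of $C^*(X)$ is the group of coarse equivalences of $X$ modulo closeness.
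\end{theorem}

\begin{proof}
Note that $C^*_u(\tY)\chi_Z\subseteq C^*(Y)$ for admissible $Z\subseteq\tY$, so elements of $C^*_u(\tY)$ are multipliers. If $h$ and $h'$ lift close maps, then $u_hu_{h'}^*$ is controlled. Hence the assignment is well defined. It respects composition because a composite of lifts is a lift. If $v$ is a unitary multiplier, then $v\chi_{h(X)}\in C^*(Y)$, so the vectors $(vu_h\delta_x)_{x\in X}$ are localised along $h$. They are determined up to phases by $\mathrm{Ad}(vu_h)$, so the assignment is injective.

For surjectivity, let a unitary $U$ implement an isomorphism. Let $f$ be the coarse equivalence built from $M=UC^*(X)$ in Section \ref{morsec}, and let $h$ be a lift. For any admissible $Z'\subseteq\tX$, the vectors $U\delta_z=(U\chi_{Z'}V_{Z'}^*)V_{Z'}\delta_z$, $z\in Z'$, are localised along $f_{Z'}$. By Lemma \ref{descend}, they are localised along $h$.

Fix an admissible $Z\subseteq\tX$. The rows and columns of $U$ have countable support. So we can split $X$ into countable classes such that $U\delta_z$ and $U\delta_{z'}$ have disjoint supports whenever $\pi(z)$ and $\pi(z')$ lie in different classes. Over each class, enumerate the points of $Z$ as $z_1,z_2,\dots$, and choose disjoint sets $S_{z_n}\subseteq\pi^{-1}(\pi(z_n))$ of size $4^n$. The union of all the $S_z$ is admissible. So there is an entourage $F$ with $\|\chi_{F[h(z)]}U\delta_s\|\geq1/2$ for all $z\in Z$ and $s\in S_z$.

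We choose $s(z)\in S_z$ inductively in each class, and put $\eta_z=\chi_{F[h(z)]}U\delta_{s(z)}$. For each $m<n$, Bessel's inequality gives
$$\sum_{s\in S_{z_n}}|\langle\eta_{z_m},\chi_{F[h(z_n)]}U\delta_s\rangle|^2\leq1.$$
So we can arrange that $\sum_{m<n}|\langle\eta_{z_m},\eta_{z_n}\rangle|^2\leq n4^{-n}$. The Gram matrix of $(\eta_z)_{z\in Z}$ is then block diagonal, and the off-diagonal part of each block has Hilbert--Schmidt norm at most $1$. Hence $w\delta_z=\eta_z/\|\eta_z\|^2$ defines a bounded operator covering $h|_Z$.

Let $t\in C^*(X)$ be the partial isometry $\delta_z\mapsto\delta_{s(z)}$, $z\in Z$. Lemma \ref{pave}, applied to $Ut:l^2(Z)\to l^2(\tY)$, shows that $Ut\in N(h|_Z)$. So $U\chi_Z=(Ut^*U^*)Ut$ lies in $N(h|_Z)$ too. For $v=Uu_h^*$, this gives $v\chi_{h(Z)}\in C^*_u(\tY)\chi_{h(Z)}\subseteq C^*(Y)$. By Lemma \ref{unit}, $vC^*(Y)\subseteq C^*(Y)$. Since $v$ also normalises $C^*(Y)$, it is a multiplier.
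\end{proof}

\end{document}
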